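\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Coupling Brownian motion with its local times\\ at an arbitrary set of levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We study Kendall's problem of coupling Brownian motion together with its local times, for an arbitrary set $K$ of levels. We prove that an immersed coupling from $x<y$ can succeed with positive probability if and only if $K$ has no accumulation point in $[x,y]$. Without immersion, almost sure success is possible even for $K=\R$. We also construct almost surely successful equi-filtration couplings for lacunary finite sets of any size, and for an infinite subset of every unbounded set.

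\section{Introduction}

Ben Arous, Cranston and Kendall in \cite{BCK} began the study of couplings which bring together two Brownian motions and, at the same moment, some functionals of their paths. Such a coupling is called immersed, or co-adapted, if both processes are Brownian motions in one filtration. Successful immersed couplings were later found for finitely many iterated time integrals \cite{KP}, for L\'evy areas \cite{K07}, and for planar polynomial Stratonovich integrals \cite{BK}.

In this paper the functionals are the local times at a set $K\subset\R$ of levels. That is, for real Brownian motions $X$ and $Y$ with different starting points, we ask whether the time
\begin{equation}\label{T}
T_K=\inf\{t\geq0: X_t=Y_t\text{ and }L^a_t(X)=L^a_t(Y)\text{ for all }a\in K\}
\end{equation}
can be finite.

For a single level, a successful immersed coupling goes back to \'Emery \cite{Em}. In \cite{K15}, Kendall proved that it is optimal outside a singular set of initial states. He also modified it into an equi-filtration coupling, in which $X$ and $Y$ generate the same filtration, and left the case of more than one level as a problem. We know of no published result on that case. For an infinite family of functionals, the closest earlier result is due to Kendall and Price \cite{KP}, who showed that the iterated time integrals cannot all be coupled at once.

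We first determine, for every $K$ and every $x<y$, whether an immersed coupling from $(x,y)$ can succeed with positive probability. This is so exactly when $K$ does not accumulate in $[x,y]$ (Theorem \ref{main}). The proof rests on an energy bound for the martingales attached to the gaps of $K$ (see Lemma \ref{energy}). The bound forces $X$ and $Y$ to cross each accumulation point together, and they then have too little freedom to correct the local times near it. The obstruction is caused by immersion alone, since a coupling which is not immersed can match the whole local time field almost surely (Theorem \ref{free}).

Almost sure success requires, in addition, that large errors can be reduced. We show that this can be done for any number of levels if the gaps between them have very different lengths (Theorem \ref{finite}). We deduce that a set contains an infinite subset allowing almost sure immersed coupling if and only if it is unbounded (Theorem \ref{infinite}). We do not classify all the locally finite sets which allow almost sure success.

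Section 2 fixes the notation and introduces the martingales used throughout. Section 3 shows how to correct one local time exactly. The characterization of coupling with positive probability is proved in Section 4, and almost sure coupling is treated in Section 5.

\section{Preliminaries}

We use the standard facts on stochastic calculus and local times in \cite{RY}. All filtrations satisfy the usual conditions, and $\sgn(0)=0$. For a Brownian motion $X$, we write $L^a_t(X)$ for its jointly continuous occupation density. For each fixed $a$, the support of $dL^a_t(X)$ is a.s. equal to $\{t:X_t=a\}$.

\begin{definition}
A coupling from $(x,y)$ is a pair of real Brownian motions on one probability space with $X_0=x$ and $Y_0=y$. It is called immersed if $X$ and $Y$ are Brownian motions in a common filtration $(\mathcal{F}_t)$. It is called an equi-filtration coupling if, moreover, their natural filtrations coincide.
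\end{definition}

By continuity, $T_K$ does not change when $K$ is replaced by its closure, and the infimum in (\ref{T}) is attained when it is finite. For an immersed coupling, $T_K$ is a stopping time. Replacing $Y$ by $X$ after $T_K$ preserves immersion, so we always assume $X_t=Y_t$ for $t\geq T_K$.

Let $(X,Y)$ be immersed. Then $d\langle X,Y\rangle_t=\rho_tdt$ with $|\rho_t|\leq1$. Set
\[
\Delta^a_t=L^a_t(X)-L^a_t(Y).
\]
For an interval $J=(a,b]$, put $\varphi_J(u)=(u-a)^+-(u-b)^+$ and
\begin{equation}\label{Z}
Z^J_t=\varphi_J(X_t)-\varphi_J(Y_t)+\frac12(\Delta^b_t-\Delta^a_t).
\end{equation}
For $J=(a,\infty)$ we use the same formulas without the terms containing $b$. Tanaka's formula gives
\begin{equation}\label{dZ}
dZ^J_t=\1_J(X_t)dX_t-\1_J(Y_t)dY_t.
\end{equation}
Thus $Z^J$ is a martingale, and
\begin{equation}\label{qv}
d\langle Z^J\rangle_t=\big\{|\1_J(X_t)-\1_J(Y_t)|+2(1-\rho_t)\1_J(X_t)\1_J(Y_t)\big\}dt.
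\end{equation}
If the endpoints of $J$ belong to $K$, then $Z^J_t=0$ for $t\geq T_K$.

\section{Switching couplings}

As in \cite{BCK,KP}, our couplings alternate between the synchronous coupling $dY=dX$ and the mirror coupling $dY=-dX$. A \emph{stretch} consists of choosing one of the two, according to the past, and running it up to a stopping time of $(X,Y)$. A \emph{switching coupling} is obtained from stretches by finite or infinite successive concatenation, which may be iterated.

Given the past, a stretch is a non-anticipating function of the increments of $X$ alone, and also of the increments of $Y$ alone. This property passes to concatenations, and it survives at increasing limits of switching times because the paths are continuous. Also, $Y$ is a Brownian motion by L\'evy's characterization. Hence every switching coupling is an equi-filtration coupling.

Since couplings will be restarted, we allow $\Delta$ to have a nonzero initial value and call $(X_t,Y_t,(\Delta^a_t)_{a\in K})$ the \emph{state}. A \emph{move} is a switching coupling run up to an a.s. finite stopping time, depending measurably on the initial state. For finite $K$, a move is called \emph{tight} if its durations form a tight family whenever the initial state ranges over a bounded set. The final states are then tight too, because $X$ and $Y$ are Brownian motions. So a concatenation of finitely many tight moves is tight.

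\begin{lemma}\label{one}
Let $X_0=Y_0=a$ and $h\in\R$. There is a move which ends with $X=Y=a$ and adds exactly $h$ to $\Delta^a$. Its duration has the law of $h^2\Gamma$, where $\Gamma$ is a finite random variable whose law does not depend on $a$ or $h$.
\end{lemma}

\begin{proof}
We may take $a=0$ and $h\neq0$. Set
\[
M_t=h-L^0_t(X)+L^0_t(Y)+|X_t|-|Y_t|
=h+\int_0^t\sgn(X_s)dX_s-\int_0^t\sgn(Y_s)dY_s.
\]
Whenever $X_t=Y_t$, the amount which remains to be added is $M_t$. With $\varepsilon=|h|/4$, define a round as follows.
\begin{description}
\item[(a)] Run the synchronous coupling until $|X|=\varepsilon$.
\item[(b)] Run the mirror coupling until $M=0$.
\item[(c)] Continue the mirror coupling until $X=Y$.
\item[(d)] Run the synchronous coupling until $X=0$.
\end{description}
The process $M$ is constant in (a) and (d). In (b) and (c) we have $X=\pm\varepsilon+W$ and $Y=\pm\varepsilon-W$ for a Brownian motion $W$ starting at $0$, so
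\[
dM=\pm2\,\1_{\{|W|<\varepsilon\}}dW.
\]
By recurrence of $W$, stage (b) ends, and $|W|\leq\varepsilon$ at that time. The Green function of Brownian motion on $(0,\infty)$ killed at $0$ is $2(w\wedge u)$. Therefore the value $h_1$ of $M$ after the round satisfies
\[
\E[h_1^2]\leq4\int_0^\varepsilon2u\,du=\frac{h^2}{4}.
\]

By scaling and symmetry, the duration of the round is $h^2s_0$, where the law of $s_0$ does not depend on $h$. We claim that $\P(s_0>t)=O(t^{-1/8})$. Take $h=1$. The durations of (a), (c) and (d) have tails $O(t^{-1/2})$. For (b), let $A_t=\int_0^t\1_{\{|W_s|<1/4\}}ds$. When $L^0(W)$ reaches $\ell$, the value of $A$ has mean $\ell/2$ and variance $O(\ell)$. Taking $\ell=4t^{1/4}$ and using Chebyshev's inequality, we get
\[
\P(A_t<t^{1/4})\leq\P(L^0_t(W)\leq4t^{1/4})+O(t^{-1/4})=O(t^{-1/4}).
\]
In (b), $M$ is a Brownian motion from $1$ run with the clock $4A$. Such a Brownian motion avoids $0$ up to time $4t^{1/4}$ with probability $O(t^{-1/8})$. This proves the claim.

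Now repeat the round with $h_1$ in place of $h_0=h$, and so on, stopping if some $h_n$ is zero. The durations are $h_n^2s_n$, where $s_n$ is independent of $h_n$ and has the law of $s_0$. Since $\E[h_n^2]\leq4^{-n}h^2$ and $\E[s_0^{1/10}]<\infty$, we have
\[
\sum_n\E[(h_n^2s_n)^{1/10}]<\infty.
\]
So the total duration is a.s. finite, and $h_n\to0$ a.s. At the limit time, $X=Y=M=0$ by continuity. The last assertion follows by scaling and symmetry.
\end{proof}

\begin{lemma}\label{finish}
Let $A$ be a finite set of isolated points of $K$, and let $R>0$. There are $p>0$ and a move with the following property. From any state with $X=Y$, $|\Delta^a|\leq R$ on $A$ and $\Delta^a=0$ on $K\setminus A$, it ends, with probability at least $p$, in a state with $X=Y$ and $\Delta^a=0$ on $K$. If $K$ is finite, the move is tight.
\end{lemma}

\begin{proof}
Choose $r>0$ such that $|a-b|>r$ for $a\in A$ and $b\in K\setminus\{a\}$. The duration in Lemma \ref{one} tends to $0$ in probability as $h\to0$. Hence there is $n$ such that, for $|h|\leq R/n$, both processes stay within distance $r$ of $a$ during that move with probability at least $1/2$. In that event $\Delta^b$ does not change for $b\in K\setminus\{a\}$.

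For each $a\in A$ in turn, travel synchronously to $a$ and apply Lemma \ref{one} $n$ times with $h=-\Delta^a_0/n$. Travel with $X=Y$ does not change $\Delta$. So we may take $p=2^{-n|A|}$. The duration is a sum of boundedly many hitting times and variables distributed as $h^2\Gamma$, which gives tightness.
\end{proof}

\section{Characterization of coupling with positive probability}

The next theorem is our main result.

\begin{theorem}\label{main}
For $K\subset\R$ and $x<y$, the following three statements are equivalent:
\begin{description}
\item[(1)] $\P(T_K<\infty)>0$ for some immersed coupling from $(x,y)$;
\item[(2)] $\P(T_K<\infty)>0$ for some equi-filtration coupling from $(x,y)$;
\item[(3)] no point of $[x,y]$ is an accumulation point of $K$.
\end{description}
\end{theorem}

The main work lies in (1)$\Longrightarrow$(3), for which we prepare two lemmas. We take $K$ closed, fix an immersed coupling with $\Delta_0=0$, and write $T=T_K$.

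\begin{lemma}\label{energy}
Let $J_1,J_2,\ldots$ be disjoint intervals of the form $(a,b]$ with $a,b\in K$, such that $\sum_n|J_n|<\infty$. Then
\[
\sum_n\frac{\langle Z^{J_n}\rangle_\infty}{|J_n|}<\infty\quad\text{a.s. on }\{T<\infty\}.
\]
\end{lemma}

\begin{proof}
Fix $N$, $t>0$ and $R$ with $R^2>\sum_n|J_n|$. Consider the $\R^N$-valued martingale
\[
z=(|J_n|^{-1/2}Z^{J_n})_{n\leq N}.
\]
By (\ref{Z}), $|Z^{J_n}_0|\leq|J_n|$, so $|z_0|<R$. Let $\sigma=t\wedge\inf\{s:|z_s|=R\}$. Put $v=z_\sigma/R$ if $|z_\sigma|=R$, and $v=0$ otherwise. By (\ref{dZ}),
\[
v\cdot(z_t-z_\sigma)=\int_\sigma^tf(X_s)dX_s-\int_\sigma^tf(Y_s)dY_s,
\qquad f=\sum_{n\leq N}v_n|J_n|^{-1/2}\1_{J_n}.
\]
The function $f$ is $\mathcal{F}_\sigma$-measurable, and $\int f^2\leq1$ because the intervals are disjoint. Hence
\[
\E\Big[\int_\sigma^tf(X_s)^2ds\,\Big|\,\mathcal{F}_\sigma\Big]\leq\int_0^t\frac{ds}{\sqrt{2\pi s}}\leq\sqrt t,
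\]
and the same holds for $Y$. It follows that $\E[|v\cdot(z_t-z_\sigma)|^2]\leq4\sqrt t$. On $\{T\leq t\}$ we have $z_t=0$, and so
\[
\P(T\leq t,\ |z_\sigma|=R)\leq4\sqrt t/R^2.
\]
If $|z_\sigma|<R$, then $\sigma=t$. Moreover, $\E[\operatorname{tr}\langle z\rangle_\sigma]\leq\E[|z_\sigma|^2]\leq R^2$. Since $z$ is constant after $T$, we obtain
\[
\P\Big(T\leq t,\ \sum_{n\leq N}\frac{\langle Z^{J_n}\rangle_\infty}{|J_n|}>R^4\Big)\leq\frac{4\sqrt t+1}{R^2}.
\]
Let $N$, then $R$, then $t$ tend to infinity.
\end{proof}

\begin{lemma}\label{signs}
Let $a$ be an accumulation point of $K$, and let $\tau$ be the first time at which $X$ or $Y$ equals $a$. Almost surely on $\{T<\infty\}$,
\begin{description}
\item[(1)] $\{t\geq0:X_t=a\}=\{t\geq0:Y_t=a\}$;
\item[(2)] $\sgn(X_t-a)=\sgn(Y_t-a)$ for all $t\geq\tau$.
\end{description}
\end{lemma}

\begin{proof}
After a translation and a reflection, $a=0$ and $K$ contains a strictly decreasing sequence $b_n\downarrow0$. Let $J_n=(b_{n+1},b_n]$. By Lemma \ref{energy} and (\ref{qv}),
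\begin{equation}\label{small}
\frac1{|J_n|}\int_0^\infty|\1_{J_n}(X_s)-\1_{J_n}(Y_s)|ds\to0\quad\text{a.s. on }\{T<\infty\}.
\end{equation}

(1) Suppose $X_t=0\neq Y_t$. Choose a neighbourhood $[t',t'']$ of $t$ in $[0,\infty)$ on which $Y$ is bounded away from $0$. For large $n$, the expression in (\ref{small}) is at least
\[
\frac1{|J_n|}\int_{J_n}\big(L^b_{t''}(X)-L^b_{t'}(X)\big)db.
\]
This converges to $L^0_{t''}(X)-L^0_{t'}(X)$, which is positive because $t$ is in the support of $dL^0(X)$. So (\ref{small}) fails. The case $Y_t=0\neq X_t$ is symmetric.

(2) Let $\chi_t=\1_{\{X_t>0>Y_t\}}$ and $\Psi_n(u)=|J_n|^{-1}\int_0^u\varphi_{J_n}(w)dw$. The function $\Psi_n$ vanishes on $(-\infty,b_{n+1}]$. Also $\Psi_n(u)\to u^+$ uniformly, and $\Psi_n'\to\1_{(0,\infty)}$ boundedly.

For fixed $n$, let $\alpha_1<\beta_1<\alpha_2<\cdots$ be the successive times after $\tau$ at which $X$ hits $b_{n+1}$ and then $0$. Define the predictable process
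\[
\chi^n=\sum_i\1_{\{Y_{\alpha_i}<0\}}\1_{(\alpha_i,\beta_i]}.
\]
Since $\Psi_n(X)$ vanishes at each $\alpha_i$ and $\beta_i$, we have $\chi^n_t\Psi_n(X_t)=\int_\tau^t\chi^n_s\,d\Psi_n(X_s)$ for $t\geq\tau$. On $\{T<\infty\}$, part (1) shows that $X_\tau=0$ and that $Y$ keeps its sign during each excursion of $X$. So $\chi^n_s=\chi_s$ there whenever $s\geq\tau$ and $X_s>b_{n+1}$. It\^o's formula now gives, a.s. on $\{T<\infty\}$,
\[
\chi_t\Psi_n(X_t)=\int_\tau^t\chi_s\Psi_n'(X_s)dX_s+\frac1{2|J_n|}\int_\tau^t\chi_s\1_{J_n}(X_s)ds,\qquad t\geq\tau.
\]
The last term tends to $0$ by (\ref{small}). The stochastic integral converges to $N_t=\int_\tau^t\chi_sdX_s$, locally uniformly in probability. Hence, a.s. on $\{T<\infty\}$,
\[
N_t=\chi_tX_t^+\geq0\quad\text{for all }t\geq\tau.
\]
But $N$ is a time change of a Brownian motion started at $0$. So almost surely it either takes a negative value or vanishes identically. Therefore $\chi_t=0$ for $t\geq\tau$. Exchanging $X$ and $Y$ and using (1), we get (2).
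\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (2)$\Longrightarrow$(1) is immediate.

(3)$\Longrightarrow$(2) Choose $r>0$ such that $[x-r,y+r]$ contains no accumulation point of $K$. Then $A=K\cap[x-r,y+r]$ is a finite set of isolated points of $K$. Run the mirror coupling until $X=Y$. For some $R$, there is positive probability that neither process has left $[x-r,y+r]$ and that $|\Delta^a|\leq R$ on $A$. On this event apply Lemma \ref{finish}. In all cases, continue synchronously afterwards.

(1)$\Longrightarrow$(3) Let $a\in[x,y]$ be an accumulation point of $K$. We show that $\P(T<\infty)=0$. If $a=x$ or $a=y$, this follows from Lemma \ref{signs}(1) at $t=0$. Otherwise, after a translation and possibly a reflection and an exchange of $X$ and $Y$, we may assume that $x<a=0<y$ and that $K$ contains $0$ and points $b_n$ with
\[
b_1<y,\qquad0<b_{n+1}\leq b_n/2.
\]
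Let $\tau$ be as in Lemma \ref{signs}. Put $Z^n=Z^{(0,b_n]}$, $U=X^+$, $V=Y^+$ and, for $R>1$,
\[
\sigma_R=\inf\{t\geq\tau:U_t>RV_t\text{ or }V_t>RU_t\}.
\]
We proceed in three steps.

\textbf{Step 1: Before $\sigma_R$, the martingale $Z^n$ moves by $o(b_n)$.} Fix $N$. Define $F$ on $[0,\infty)$ by $F(0)=0$ and
\[
F'(u)=\sum_{n\leq N}b_n^{-2}\big[(b_n-u)^++(2b_n-u)^+\big].
\]
We use the nondecreasing version
\[
F''(u)=-\sum_{n\leq N}b_n^{-2}\big[\1_{\{u\leq b_n\}}+\1_{\{u\leq2b_n\}}\big].
\]
Since $b_{n+1}\leq b_n/2$, we have for $u>0$
\begin{equation}\label{Fp}
\sum_{n\leq N}b_n^{-1}\1_{\{u\leq b_n\}}\leq F'(u)\leq\sum_{n:\,2b_n>u}\frac3{b_n}\leq\frac{12}u.
\end{equation}
Set $\Theta=F(U)-F(V)$ and $c=12\log R$. On $[\tau,\sigma_R)$, the processes $U$ and $V$ vanish at the same times, and $|\Theta|\leq c$ by (\ref{Fp}). On this interval the It\^o--Tanaka formula reads
\[
d\Theta=\1_{\{U>0\}}\Big\{F'(U)dX-F'(V)dY+\frac12\big(F''(U)-F''(V)\big)dt\Big\}+\frac12F'(0)\,d\Delta^0.
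\]
The last term is carried by $\{U=V=0\}$, where $\Theta=0$. The function $F$ is strictly increasing on $[0,2b_1]$ and constant afterwards, and $F''$ is nondecreasing. So for almost every time with $U>0$,
\[
\sgn(\Theta)\big(F''(U)-F''(V)\big)=|F''(U)-F''(V)|.
\]
Apply Tanaka's formula, with symmetric local time, to $|\Theta|$, and apply It\^o's formula to $\Theta^2$. The term $d\Delta^0$ contributes to neither, and all the finite variation terms are nonnegative. Taking expectations up to a finite time and letting that time increase, we get
\begin{equation}\label{two}
\E\int_\tau^{\sigma_R}\1_{\{U>0\}}|F''(U)-F''(V)|dt\leq2c,\qquad
\E\int_\tau^{\sigma_R}d\langle\Theta\rangle\leq c^2.
\end{equation}

On $[\tau,\sigma_R)$ we have
\[
d\langle\Theta\rangle\geq2(1-\rho)\1_{\{U>0\}}F'(U)F'(V)dt.
\]
Combining this with (\ref{qv}), the formula for $F''$ and the lower bound in (\ref{Fp}), we obtain on the same interval
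\[
\sum_{n\leq N}b_n^{-2}d\langle Z^n\rangle\leq\1_{\{U>0\}}|F''(U)-F''(V)|dt+d\langle\Theta\rangle.
\]
Let $D_n=b_n^{-1}\sup_{t\geq\tau}|Z^n_{t\wedge\sigma_R}-Z^n_\tau|$. By (\ref{two}) and Doob's inequality, $\sum_{n\leq N}\E[D_n^2]\leq4(2c+c^2)$ for every $N$. Thus
\begin{equation}\label{Dn}
D_n\to0\quad\text{a.s.}
\end{equation}

\textbf{Step 2: Success requires a movement of order $b_n$.} Let $H$ be the first zero of $Y$ and $\xi_n=L^{b_n}_H(Y)/(2b_n)$. Since $0<b_n<y$, each $\xi_n$ is exponential with mean one. In particular, $\P(\xi_n\to0)=0$.

On $\{T<\infty\}$, Lemma \ref{signs}(1) gives $\tau=H$ and $X_\tau=Y_\tau=0$. Before $\tau$ we have $X<0<Y$, so $T\geq\tau$. By (\ref{Z}),
\[
Z^n_\tau=-b_n\xi_n,\qquad Z^n_T=0.
\]
Hence $\xi_n\leq D_n$ on $\{T<\infty,\ \sigma_R=\infty\}$, and (\ref{Dn}) yields
\begin{equation}\label{first}
\P(T<\infty,\ \sigma_R=\infty)=0.
\end{equation}

\textbf{Step 3: Success is unlikely if $\sigma_R<\infty$.} For $\varepsilon>0$, let
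\[
\zeta_\varepsilon=\inf\{t\geq\tau:U_t\vee V_t\geq\varepsilon\text{ and }U_t\vee V_t\geq R(U_t\wedge V_t)\}.
\]
As $\varepsilon\downarrow0$, the events $\{\zeta_\varepsilon<\infty\}$ increase to an event containing $\{\sigma_R<\infty\}$. Let $u<v$ be the two values of $U$ and $V$ at time $\zeta_\varepsilon$, so that $v\geq Ru$. On $\{T<\infty,\ \zeta_\varepsilon<\infty\}$, Lemma \ref{signs} shows that $u>0$ and that the two processes next hit $0$ at the same time.

Given $\mathcal{F}_{\zeta_\varepsilon}$, with $u>0$, the two waiting times $H_u$ and $H_v$ have the laws of $u^2/\mathcal{N}^2$ and $v^2/\mathcal{N}^2$, where $\mathcal{N}$ is standard normal. Whatever their joint law is,
\[
\P(H_u=H_v)\leq\P(H_u>uv)+\P(H_v\leq uv)\leq\sqrt{u/v}+u/v\leq2R^{-1/2}.
\]
Therefore $\P(T<\infty,\ \sigma_R<\infty)\leq2R^{-1/2}$. Adding (\ref{first}) and letting $R\to\infty$, we conclude that $\P(T<\infty)=0$.
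\end{proof}

\begin{remark}\label{never}
If $K$ has an accumulation point $a$ anywhere in $\R$, then no immersed coupling from two distinct points succeeds almost surely. Otherwise, by Lemma \ref{signs}(1), the two hitting times of $a$ would have the same law. Then $a$ would be the midpoint of the starting points, contrary to Theorem \ref{main}.
\end{remark}

For $K=\R$, Theorem \ref{main} says that an immersed coupling from distinct points almost surely fails. The answer is the opposite when immersion is dropped.

\begin{theorem}\label{free}
For all $x<y$, there is a coupling from $(x,y)$ with $T_\R<\infty$ a.s.
\end{theorem}

\begin{proof}
Let $d(t)$ be the total variation distance between the laws of $(X_t,L^\cdot_t(X))$ for the starting points $x$ and $y$. This pair is a Markov process, so $d$ is nonincreasing. We first show that $d(t)\to0$.

Let $e$ be an independent exponential time of rate $\lambda^2/2$. We use Ray's theorem \cite{Ray} in the following form (see \cite{BY}). Given $X_0=x$ and $X_e=z>x$, the process $(L^a_e)_{x\leq a\leq z}$ is the stationary reversible diffusion with generator
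\[
\mathcal{A}_2=2\ell\,\partial_\ell^2+(2-2\lambda\ell)\partial_\ell,
\]
whose marginal law is exponential with rate $\lambda$. Given this process, $(L^{z+a}_e)_{a\geq0}$ and $(L^{x-a}_e)_{a\geq0}$ are independent diffusions with generator
\[
\mathcal{A}_0=2\ell\,\partial_\ell^2-2\lambda\ell\,\partial_\ell.
\]

Let $\lambda\downarrow0$. The density of $X_e$ is $\frac\lambda2\exp(-\lambda|z-X_0|)$. So the distance between its two laws tends to $0$, and so does the mass which they give to $[x,y]$.

Fix $z>y$ and read the local times from right to left. For the two starting points, they have the same law on $[y,\infty)$, and the same conditional law on $(-\infty,x]$ given the rest. On $[x,y]$ they are diffusions with generators $\mathcal{A}_2$ and $\mathcal{A}_0$ and the same exponential initial law. By scaling, the distance between these is the distance between the two diffusions with $\lambda=1$ on the time interval $[0,\lambda(y-x)]$. This tends to $0$: by Girsanov's theorem, up to the exit from any compact subinterval of $(0,\infty)$ the two laws are equivalent, with a continuous density process starting at $1$. The bound does not depend on $z$, and the case $z<x$ is symmetric.

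Thus the distance between the two laws of $(X_e,L^\cdot_e)$ tends to $0$. Since $e=\int L^a_e\,da$ is a function of this pair, that distance equals $\E[d(e)]$. Hence $d(t)\to0$.

Goldstein's theorem \cite{Go} states that two random sequences in a Polish space can be coupled to agree eventually, almost surely, if the total variation distance between their laws from time $n$ onwards tends to $0$. For the Markov chains $(X_n,L^\cdot_n(X))$ and $(Y_n,L^\cdot_n(Y))$ this distance is $d(n)$. Couple them in this way, and then sample each Brownian path from its conditional law given its chain.
\end{proof}

\section{Almost sure coupling at infinitely many levels}

We call $K$ \emph{couplable} if, from every $(x,y)$, there is an immersed coupling with $T_K<\infty$ a.s. We call it \emph{equi-couplable} if equi-filtration couplings achieve this. By Remark \ref{never}, a couplable set is locally finite. It need not be finite.

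\begin{theorem}\label{infinite}
For $E\subset\R$, the following three statements are equivalent:
\begin{description}
\item[(1)] $E$ has an infinite couplable subset;
\item[(2)] $E$ has an infinite equi-couplable subset;
\item[(3)] $E$ is unbounded.
\end{description}
\end{theorem}

We derive this from a result on finite sets. Put $q=10^{18}$; we have not tried to optimize this constant. A finite set is called \emph{lacunary} if the lengths of any two of the gaps between its consecutive points differ by a factor of at least $q$. For example, $\{q,q^2,\ldots,q^k\}$ is lacunary for every $k$.

\begin{theorem}\label{finite}
Let $K$ be a nonempty finite lacunary set. There is a tight move which, from every state, ends a.s. with $X=Y$ and $\Delta^a=0$ on $K$. In particular, $K$ is equi-couplable.
\end{theorem}

Let $k=|K|$ and $o=\min K$. The points of $K$ cut $(o,\infty)$ into $k$ intervals $I_1,\ldots,I_k$, which we number by increasing length. Thus $I_k$ is a half-line. Put $g_j=|I_j|$ for $j<k$ and $g_k=qg_{k-1}$, with $g_1=1$ if $k=1$. Define
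\[
u=(g_j^{-1/4}Z^{I_j})_{j\leq k}\in\R^k.
\]
By (\ref{Z}), when $X=Y$ the vector $u$ is an invertible linear function of $(\Delta^a)_{a\in K}$. Set $\theta=10^{-4}$. The following lemma provides moves which act mainly on one coordinate of $u$.

\begin{lemma}\label{loop}
For each $m\leq k$ there is a move, not depending on $\Delta_0$, which starts and ends with $X=Y=o$. The resulting increment $\eta$ of $u$ is symmetric, has moments of all orders, and satisfies $\E[\eta_m^2]>0$ and
\begin{equation}\label{aniso}
\E[\eta_j^2]\leq\theta^{2|j-m|}\E[\eta_m^2],\qquad j\leq k.
\end{equation}
\end{lemma}

\begin{proof}
For $\Lambda>0$, consider the following three stages.
\begin{description}
\item[(a)] Run the mirror coupling until $|X-Y|=g_m$.
\item[(b)] Run the synchronous coupling until the common increment of $X$ and $Y$ has accumulated local time $\Lambda$ at $0$.
\item[(c)] Run the mirror coupling until $X=Y$.
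\end{description}
Stage (b) returns both processes to their positions at its start, and the other stages preserve $X+Y$. So the move ends at $X=Y=o$. Exchanging $X$ and $Y$ preserves the law of the move and changes $\eta$ into $-\eta$. Brownian local times at hitting times and at inverse local times have all moments, and therefore so does $\eta$. For the same reason, stages (a) and (c) change $Z^{I_j}$ by an amount whose $L^2$ norm is bounded independently of $\Lambda$.

In stage (b), the expected local time of $X$ at every level is $\Lambda$. By (\ref{dZ}), the second moment of the increment of $Z^{I_j}$ in this stage is
\[
\Lambda\int_\R\big(\1_{I_j}(w)-\1_{I_j}(w+g_m)\big)^2dw=
\begin{cases}
2\Lambda(g_m\wedge g_j),&j<k,\\
\Lambda g_m,&j=k.
\end{cases}
\]
Hence, for a sufficiently large fixed $\Lambda$,
\[
\E[\eta_m^2]\geq\frac12\Lambda\sqrt{g_m},\qquad
\E[\eta_j^2]\leq3\Lambda\frac{g_m\wedge g_j}{\sqrt{g_j}}\leq3\Lambda\sqrt{g_m}\,q^{-|j-m|/2}.
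\]
Since $6q^{-1/2}\leq\theta^2$, this gives (\ref{aniso}) for $j\neq m$. The case $j=m$ is trivial.
\end{proof}

We shall always act on a coordinate of largest modulus. Peres, Popov and Sousi \cite{PPS} used this rule, together with a Lyapunov function, to construct recurrent self-interacting walks. We use the following function, for which the required anisotropy does not depend on the dimension:
\[
\Phi(u)=\sum_{j=1}^kQ_j(u)^{1/4},\qquad Q_j(u)=Q_j(u,u),\qquad Q_j(u,v)=\sum_{i=1}^k\theta^{|i-j|}u_iv_i.
\]

\begin{lemma}\label{lyap}
There are $R_0,c_0>0$ with the following property. Suppose that $|u|>R_0$ and $|u_m|=\max_j|u_j|$, and let $\eta$ be the increment in Lemma \ref{loop} for this $m$. Then
\[
\E[\Phi(u+\eta)]\leq\Phi(u)-c_0|u|^{-3/2}.
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{hess}
\langle D^2\Phi(u)\eta,\eta\rangle=\frac12\sum_jQ_j(u)^{-3/4}Q_j(\eta)-\frac34\sum_jQ_j(u)^{-7/4}Q_j(u,\eta)^2.
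\end{equation}
To estimate its expectation, normalize so that $|u_m|=1$ and $\E[\eta_m^2]=1$. Let $\kappa=\sum_{i\in\mathbb{Z}}\theta^{|i|}<1.001$. Then $Q_j(u)\geq\theta^{|j-m|}$ and, by (\ref{aniso}),
\[
\E[Q_j(\eta)]\leq\sum_i\theta^{|i-j|+2|i-m|}\leq\kappa\theta^{|j-m|}.
\]
So the first term on the right of (\ref{hess}) has expectation at most
\[
\frac\kappa2\sum_{i\in\mathbb{Z}}\theta^{|i|/4}=\frac\kappa2\cdot\frac{11}9<0.62.
\]
In the second term we keep only $j=m$. We have $Q_m(u)\leq\kappa$ and
\[
\|Q_m(u,\eta)\|_{L^2}\geq1-\sum_{i\neq m}\theta^{2|i-m|}>0.999.
\]
The expected amount subtracted is therefore at least $\frac34\kappa^{-7/4}(0.999)^2>0.74$. Undoing the normalization, we get
\[
\E[\langle D^2\Phi(u)\eta,\eta\rangle]\leq-\frac1{10}\E[\eta_m^2]\,|u|^{-3/2}.
\]

The function $\Phi$ is homogeneous of degree $1/2$ and smooth away from $0$. Thus
\[
\Big|\Phi(u+\eta)-\Phi(u)-D\Phi(u)\cdot\eta-\frac12\langle D^2\Phi(u)\eta,\eta\rangle\Big|\leq C|\eta|^3|u|^{-5/2}.
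\]
For $|\eta|\leq|u|/2$ this is Taylor's formula, and otherwise each term obeys the bound separately. Since $\E[\eta]=0$ and $\E[|\eta|^3]<\infty$, the lemma follows for large $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
From any state, run the mirror coupling until $X=Y$, and then travel synchronously to $o$. This move is tight. Next, as long as $|u|>R_0$, apply the move of Lemma \ref{loop} for the first coordinate of largest modulus.

Let $u^{(0)},u^{(1)},\ldots$ be the successive values of $u$, stopped when $|u|\leq R_0$. By Lemma \ref{lyap}, $\Phi(u^{(n)})$ is a nonnegative supermartingale. So for $R>R_0$, the probability that $|u^{(n)}|$ ever exceeds $R$ is at most $C\Phi(u^{(0)})R^{-1/2}$. The same lemma bounds the expected number of steps before leaving $\{R_0<|u|\leq R\}$ by $\Phi(u^{(0)})R^{3/2}/c_0$. Hence the number of steps is a.s. finite, and it is tight for bounded $u^{(0)}$. Only $k$ different moves are used. We have therefore constructed a tight move which ends with $X=Y=o$ and $|u|\leq R_0$.

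Follow it by the move of Lemma \ref{finish} with $A=K$. This gives a tight move which, from every state, ends with $X=Y$ and $\Delta=0$ on $K$ with probability at least a fixed $p>0$. Repeat it until it succeeds. The probability of needing more than $n$ repetitions is at most $(1-p)^n$, and the first $n$ repetitions form a tight move. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
The implication (2)$\Longrightarrow$(1) is immediate. An infinite bounded set has an accumulation point, so (1)$\Longrightarrow$(3) follows from Remark \ref{never}.

(3)$\Longrightarrow$(2) We may assume that $E$ is unbounded above. We choose $a_1<a_2<\cdots$ in $E$ inductively, with $a_n>n$ and with each $K_n=\{a_1,\ldots,a_n\}$ lacunary. Write
\[
H_n=\inf\{t:X_t\vee Y_t\geq a_n\}.
\]
Given $a_1,\ldots,a_n$, choose $s_n$, $R_n$, $t_n$ and $a_{n+1}$, in this order, so large that the following hold. In (i), (ii) and (iv), the coupling is arbitrary and starts in $[-n,n]^2$.
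\begin{description}
\item[(i)] $\P(H_n>s_n)\leq1/n$.
\item[(ii)] With probability at least $1-1/n$, the quantities $|X_t|$, $|Y_t|$ and $|\Delta^a_t|$, $a\in K_n$, are at most $R_n$ for all $t\leq s_n$.
\item[(iii)] From any state whose coordinates are bounded by $R_n$, the move of Theorem \ref{finite} for $K_n$ lasts at most $t_n$ with probability at least $1-1/n$.
\item[(iv)] $\P(H_{n+1}\leq s_n+t_n)\leq1/n$.
\end{description}
Conditions (i), (ii) and (iv) can be ensured using only the marginal laws of $X$ and $Y$, and (iii) can be ensured by tightness. Let $K=\{a_n:n\geq1\}$.

Fix $x,y$ and an integer $n_0\geq|x|\vee|y|\vee1$. Run the synchronous coupling until $H_{n_0}$. For $n\geq n_0$, if success has not yet occurred, start the move for $K_n$ at time $H_n$, and abandon it at time $H_{n+1}$ if it is unfinished. After success, continue synchronously. Since $H_n\to\infty$, this defines a switching coupling on $[0,\infty)$.

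Before $H_{n+1}$, neither process has any local time on $K\setminus K_n$. So if the move for $K_n$ is completed before $H_{n+1}$, then $T_K<\infty$. By (i)--(iv),
\[
\P(T_K>s_n+t_n)\leq4/n\qquad\text{for all }n\geq n_0.
\]
Hence $T_K<\infty$ a.s.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} S. Banerjee and W. S. Kendall, Coupling polynomial Stratonovich integrals: the two-dimensional Brownian case, Electron. J. Probab. 23 (2018); arXiv:1705.01600.

\bibitem{BCK} G. Ben Arous, M. Cranston and W. S. Kendall, Coupling constructions for hypoelliptic diffusions: two examples, in: Stochastic Analysis, Proc. Sympos. Pure Math. 57 (1995), 193--212.

\bibitem{BY} Ph. Biane and M. Yor, Sur la loi des temps locaux browniens pris en un temps exponentiel, in: S\'eminaire de Probabilit\'es XXII, Lecture Notes in Math. 1321 (1988), 454--466.

\bibitem{Em} M. \'Emery, Recognising whether a filtration is Brownian: a case study, in: S\'eminaire de Probabilit\'es XLII, Lecture Notes in Math. 1979 (2009), 383--396.

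\bibitem{Go} S. Goldstein, Maximal coupling, Z. Wahrsch. Verw. Gebiete 46 (1979), 193--204.

\bibitem{K07} W. S. Kendall, Coupling all the L\'evy stochastic areas of multidimensional Brownian motion, Ann. Probab. 35 (2007), 935--953.

\bibitem{K15} W. S. Kendall, Coupling, local times, immersions, Bernoulli 21 (2015), 1014--1046.

\bibitem{KP} W. S. Kendall and C. J. Price, Coupling iterated Kolmogorov diffusions, Electron. J. Probab. 9 (2004), 382--410.

\bibitem{PPS} Y. Peres, S. Popov and P. Sousi, Self-interacting random walks, arXiv:1203.3459 (2012).

\bibitem{Ray} D. Ray, Sojourn times of diffusion processes, Illinois J. Math. 7 (1963), 615--630.

\bibitem{RY} D. Revuz and M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999.

\end{thebibliography}

\end{document}
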